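\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{define}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tw}{\mathbf{tw}}
\newcommand{\sfd}{$p$-\textsc{Simultaneous $\F$-Deletion}}

\title{Hitting forbidden minors in several graphs at once: A Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the parameterized complexity of \sfd{}. The input consists of $\alpha$ graphs with overlapping vertex sets, and the task is to delete at most $k$ vertices so that none of the graphs retains a minor from a fixed finite family $\F$. The problem was known to be fixed-parameter tractable in $k+\alpha$ for particular target classes, such as forests and pseudoforests. We prove that for \emph{every} $\F$ it is either solvable in linear time for fixed $k+\alpha$ or W[1]-hard, and that one can decide from $\F$ which case holds. In particular, the problem is
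\begin{itemize}
\setlength{\itemsep}{-2pt}
\item fixed-parameter tractable when some chain of cycles has a minor from $\F$;
\item W[1]-hard when no cactus has a minor from $\F$, which covers deletion to outerplanar graphs, to planar graphs and to treewidth $\eta\geq 2$.
\end{itemize}
Thus a family of $2$-connected graphs gives a tractable problem if it contains a cycle, and a hard one otherwise. The proof shows that inside a long periodic protrusion, deleting vertices matters only through the number of disjoint paths that survive.
\end{abstract}

\section{Introduction}

Fix a finite nonempty set $\F$ of nonempty graphs. A graph is \emph{$\F$-free} if it has no minor from $\F$, and a set $S$ is an \emph{$\F$-hitting set} of $G$ if $G\setminus S$ is $\F$-free. We look for one small set that is an $\F$-hitting set of several graphs, called \emph{layers}.

\begin{center}
\fbox{\begin{minipage}{.94\textwidth}
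\sfd{}

\smallskip
\begin{tabular}{r l}
\textit{Instance:} & Graphs $G_1,\dots,G_\alpha$, which may share vertices, and an integer $k\geq 0$.\\
\textit{Parameter:} & $k+\alpha$\\
\textit{Question:} & Is there a set $S$ of at most $k$ vertices such that\\
& $G_i\setminus S$ is $\F$-free for every $i$?
\end{tabular}
\end{minipage}}
\end{center}

The layers are often presented as the color classes of an edge-colored multigraph. This is the same problem whenever no graph in $\F$ has an isolated vertex. The choice $\F=\{K_3\}$ gives \textsc{Simultaneous Feedback Vertex Set}. Other choices give the simultaneous versions of hitting long cycles, and of deletion to cacti, outerplanar graphs, planar graphs, and graphs of bounded treewidth or pathwidth. Here a \emph{cactus} is a graph in which every block is a vertex, an edge or a cycle.

With one layer the problem is fixed-parameter tractable (FPT) for every $\F$, by the work of Robertson and Seymour~\cite{RS13,RS20}. With several layers the usual tools fail. Contracting an edge of one layer changes the other layers, and the union of two forests may already have unbounded treewidth. Agrawal, Lokshtanov, Mouawad and Saurabh~\cite{ALMS} formulated simultaneous deletion for an arbitrary target class and, answering a question of Cai and Ye~\cite{CY}, showed that it is FPT for forests. To our knowledge it has remained open for which minor-closed classes the same is true. We settle this question.

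\paragraph{Our contribution and key ideas.}
It turns out that a single configuration is responsible for all hardness.

\begin{define}{\rm[\textbf{Coupler}]}
An \emph{$n$-coupler} for $\F$ is a graph with $n^2+n$ marked vertices, divided into vertices $y_1,\dots,y_n$ and $n$-element sets $X_1,\dots,X_n$, with the following property. A set of marked vertices is an $\F$-hitting set if and only if, for some $i$, it contains $y_i$ and a vertex of $X_i$. The family $\F$ is \emph{coupling} if it has an $n$-coupler for every $n\geq1$.
\end{define}

\begin{theorem}\label{thm:main}
If $\F$ is not coupling, then \sfd{} can be solved in time $f(k+\alpha)\cdot N$, where $N$ is the size of the input and $f$ is computable. If $\F$ is coupling, then the problem is {\rm W[1]}-hard, and when all graphs in $\F$ are connected this holds already for $\alpha=3$. It is decidable whether a given $\F$ is coupling.
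\end{theorem}

For the familiar families the answer can be read off from our second result. The \emph{$n$-chain} is obtained from a path with $n$ edges by joining the ends of each edge by a new path with $n$ internal vertices.

\begin{theorem}\label{thm:criteria}
If some $n$-chain has a minor from $\F$, then $\F$ is not coupling. If every cactus is $\F$-free, then $\F$ is coupling.
\end{theorem}

For example, simultaneously hitting all cycles of length at least $\ell$ is FPT for every fixed $\ell$, whereas simultaneous deletion to cacti is W[1]-hard with three layers.

Our algorithm first treats each layer on its own and describes all of its small minimal solutions. A \emph{template} is a list $(\A_1,\dots,\A_p)$, $p\geq0$, of families of nonempty vertex sets of size at most $k$. It \emph{generates} the sets $A_1\cup\dots\cup A_p$ with $A_i\in\A_i$. It has \emph{degree} at most $d$ if no vertex lies in more than $d$ members of any one $\A_i$.

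\begin{theorem}\label{thm:templates}
Suppose that $\F$ is not coupling. There are computable functions $t,d,f$ and an algorithm that, given $G$ and $k$, outputs in time $f(k)\cdot|G|$ at most $t(k)$ templates, each with at most $k$ families and degree at most $d(k)$, such that
\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item[(a)] every set generated by one of the templates is an $\F$-hitting set of $G$;
\item[(b)] every inclusion-minimal $\F$-hitting set of size at most $k$ is generated, as a disjoint union, by one of the templates.
\end{enumerate}
\end{theorem}

Bounded degree, unlike bounded treewidth, survives when the layers are superimposed. So once the templates are known, the layers are easy to combine.

The proof of Theorem~\ref{thm:templates} has three steps. First we cover the graph, up to a bounded number of vertices, by a bounded number of long periodic protrusions, which we call tubes. Next we show that a change in the middle of a tube matters only through the number of disjoint paths it leaves in each component of the tube. A minimal solution therefore splits into pieces, each of which lowers one such number. Finally, if some vertex lies in too many pieces, we find a second tube inside the first, and by stretching both we build couplers of all sizes.

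\paragraph{Related work.}
The algorithm of~\cite{ALMS} for \textsc{Simultaneous Feedback Vertex Set} runs in time $23^{\alpha k}N^{O(1)}$. The same paper shows W[1]-hardness when $k$ alone is the parameter. Simultaneous deletion to bipartite graphs is W[1]-hard with two layers~\cite{AKLMR}. The closest recent work is that of Saito and Tamura~\cite{ST}. They use product lists of solutions to obtain FPT algorithms for simultaneous deletion to $\ell$-forests and $r$-pseudoforests, in which the whole graph, or each component, is within a bounded number of edges of a forest. Our templates are related to these lists and to the compact representations of minimal feedback vertex sets of Guo et al.~\cite{GGHNW}, in which one picks a single vertex from each of several sets. Strong backdoors for SAT also require one set to simplify several graphs. For non-tautological formulas, Bilyk et al.~\cite{BMSS} showed that finding them is FPT for forests and W[1]-hard for every larger treewidth.

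Several of our tools are adapted from earlier work. Protrusion replacement was developed by Bodlaender et al.~\cite{BFLPST}, and Fomin et al.~\cite{FLMPS} used it for hitting minors in general graphs. Folios are due to Robertson and Seymour~\cite{RS13}. Linked and homogeneous sequences of separations appear in~\cite{BMM,Lag}, and routing paths through them by sliding tokens appears in~\cite{FKMPW}. The contrast between bounded degree and large equivalence relations has a counterpart in the model theory of mutually algebraic structures~\cite{BL}.

\medskip
Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:tubes} develops tubes. Theorem~\ref{thm:templates} is proved in Section~\ref{sec:templates}, and Theorems~\ref{thm:main} and~\ref{thm:criteria} in Section~\ref{sec:dichotomy}. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

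Graphs are finite and simple, $|G|=|V(G)|+|E(G)|$, and $[n]=\{1,\dots,n\}$. We write $h$ for the largest number of vertices of a graph in $\F$. All bounds below can be computed from $\F$ and the indicated arguments.

A \emph{separation} of $G$ is a pair $(L,R)$ with $L\cup R=V(G)$ and no edge between $L\setminus R$ and $R\setminus L$. Its \emph{separator} is $L\cap R$ and its \emph{order} is $|L\cap R|$. A sequence $(L_0,R_0),\dots,(L_m,R_m)$ of separations is \emph{nested} if $L_{i-1}\subseteq L_i$ and $R_{i-1}\supseteq R_i$ for all $i$. For $i<j$ we then call $G[i,j]:=G[R_i\cap L_j]$ a \emph{section}, and we call $G[i-1,i]$ \emph{window} $i$.

\subsection{Tree-width and Monadic Second Order Logic}

We use the standard notions of tree decomposition, treewidth $\tw(G)$, and monadic second order logic (MSO) with quantification over sets of vertices and edges. Decomposition trees are rooted, and every node has at most two children. MSO can express that a fixed graph is a minor, with prescribed vertices in prescribed branch sets, and that a fixed number of disjoint paths exist.

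\begin{proposition}[\cite{RST}; see {\cite[Lemma~1]{FLMPS}}]\label{prop:tw}
If $\F$ contains a planar graph, then there is a computable constant $c_\F$ such that every graph with an $\F$-hitting set of size at most $k$ has treewidth at most $c_\F+k$.
\end{proposition}

\begin{proposition}[\cite{ALS,Bod,Cou,FFG}]\label{prop:mso}
There is a computable function $f$ with the following property. Given $G$, an integer $w$ and an MSO formula $\phi$, one can test in time $f(\phi,w)|G|$ whether $\tw(G)\leq w$ and, if so, find an assignment satisfying $\phi$ or report that there is none. If the free variables are vertex variables, all $z$ satisfying assignments can be listed in time $f(\phi,w)(|G|+z)$. It is decidable whether a given MSO sentence holds in some graph of treewidth at most $w$.
\end{proposition}

\subsection{Boundaried Graphs and Folios}

A \emph{boundaried graph} is a graph in which some vertices, the \emph{terminals}, carry distinct labels. We \emph{glue} two boundaried graphs by taking their disjoint union and identifying equally labeled terminals. \emph{Forgetting} a label turns its terminal into a non-terminal. We call $H$ a \emph{rooted minor} of $A$ if both use the same labels and $A$ has a minor model of $H$ in which the branch set of each terminal contains the equally labeled terminal of $A$.

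\begin{define}{\rm[\textbf{Folio}]}
The \emph{folio} of $A$ is the set of its rooted minors with at most $h$ non-terminals, up to isomorphism. For $A$ and $B$ with the same labels, we write $A\preceq B$ if the folio of $A$ is contained in that of $B$, and $A\equiv B$ if the folios are equal.
\end{define}

For a fixed set of labels there are finitely many folios. If $A$ is a rooted minor of $B$, then $A\preceq B$. If $A\preceq B$ are graphs without terminals and $B$ is $\F$-free, then so is $A$. The next lemma is standard.

\begin{lemma}\label{lem:folio}
The relation $A\preceq B$ is preserved by gluing the same graph $C$ to both sides, by forgetting the same labels, and by deleting the terminal with a given label.
\end{lemma}
\begin{proof}
Glue $C$ to $A$, forget some labels, and consider a model of a member of the resulting folio. Intersect its branch sets with $A$. A component of such an intersection that has no terminal of $A$ is the entire branch set of a non-terminal, so there are at most $h$ of these. Split the other components into connected parts with exactly one terminal of $A$ each, and make every unused terminal a part of its own. Contracting the parts gives a member of the folio of $A$. It has a model in $B$, which we substitute for the parts.

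For a terminal $v$, a graph belongs to the folio of $A\setminus\{v\}$ exactly when, with $v$ added as an isolated terminal, it belongs to the folio of $A$. This gives the last assertion.
\end{proof}

\section{Periodic protrusions}\label{sec:tubes}

A protrusion is a subgraph of small treewidth that is attached to the rest of the graph at few vertices. In this section we study protrusions that are concatenations of equivalent pieces.

\subsection{Idempotent Strips}

A \emph{strip} is a boundaried graph whose terminals form three disjoint groups: \emph{apices}, \emph{left} terminals numbered $1,\dots,r$, and \emph{right} terminals numbered $1,\dots,r$. We allow $r=0$. For strips $A,B$ with the same labels, the product $AB$ identifies corresponding apices and identifies the right terminals of $A$ with the left terminals of $B$. The latter vertices become non-terminals. The product is associative, and by Lemma~\ref{lem:folio} it respects $\preceq$.

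A \emph{traversal} is a path from a left terminal to a right terminal that contains no other terminal. By a tuple we mean a sequence of distinct elements of $[r]$. A strip \emph{links} the tuple $\bar a$ to the tuple $\bar b$ if it has disjoint traversals from left terminal $a_i$ to right terminal $b_i$, one for each $i$. This says that a certain matching on the terminals is a rooted minor. So if $A\preceq B$ and $A$ links $\bar a$ to $\bar b$, then so does $B$.

\begin{define}{\rm[\textbf{Idempotents and Bundles}]}
A strip $E$ is \emph{idempotent} if $EE\equiv E$ and $E$ links $(1,\dots,r)$ to itself. Two indices $a,b\in[r]$ are in the same \emph{bundle} if left terminals $a$ and $b$ are connected in $E$ minus its apices. A left or right terminal belongs to the bundle of its index.
\end{define}

Fix an idempotent $E$ and let $M\preceq E$. If two terminals are joined in $M$ by a path through no other terminal, then they are so joined in $E$. Hence each component of $M$ minus its apices contains terminals of at most one bundle. If it contains terminals of $\beta$, we call it a \emph{$\beta$-component}. Let $\lambda_\beta(M)$ be the largest number of disjoint traversals with ends in $\beta$, and let $\lambda(M)$ be the vector of these numbers. Vectors are compared coordinatewise. Deleting a non-terminal of a $\beta$-component lowers $\lambda_\beta$ by at most one and changes no other coordinate. Deleting any other non-terminal does not change $\lambda_\beta$.

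Write $\bar a\to\bar b$ if $E$ links $\bar a$ to $\bar b$. Since $E$ is idempotent, this relation is reflexive and transitive. The \emph{profile} of a tuple records its number of entries in each bundle.

\begin{lemma}\label{lem:routing}
\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item[(i)] If $\bar a$ and $\bar b$ have the same profile, then $\bar a\to\bar b'$ for some reordering $\bar b'$ of $\bar b$.
\item[(ii)] If $\bar a\to\bar b$, then $\bar b\to\bar a$.
\item[(iii)] If $M,M'\preceq E$, then $\lambda(MEM')$ is the coordinatewise minimum of $\lambda(M)$ and $\lambda(M')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix traversals $P_1,\dots,P_r$ linking $(1,\dots,r)$ to itself. Call $a$ and $b$ adjacent if $P_a$ and $P_b$ are joined by a path whose interior avoids the apices and all the $P_i$. The components of this adjacency graph are the bundles. Suppose that $a$ occurs in a tuple and an adjacent index $b$ does not. In $EEE$ we can follow $P_a$, switch to $P_b$ in the middle factor, and keep every other entry on its own path. As $EEE\equiv E$, the tuple is linked to the one obtained by replacing $a$ with $b$. So we may slide tokens along edges of the adjacency graph to unoccupied vertices. In a connected graph such slides turn any set of unlabeled tokens into any other set of the same size: fill or vacate a leaf of a spanning tree as required, and use induction.

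(ii) The tuples have the same profile, so by (i) we have $\bar a\to\bar b\to\sigma\bar a$ for a permutation $\sigma$ of the positions. Permuting the positions on both sides preserves $\to$. Thus $\sigma^i\bar a\to\sigma^{i+1}\bar a$ for every $i$, and since $\sigma$ has finite order, $\sigma\bar a\to\bar a$.

(iii) Every traversal of $MEM'$ starts with a traversal of $M$ and ends with a traversal of $M'$ in the same bundle. Conversely, take disjoint traversals in $M$ and in $M'$ whose profile is the coordinatewise minimum, and connect them through $E$ by (i).
\end{proof}

The next lemma is the core of the paper.

\begin{lemma}\label{lem:core}
Let $E$ be idempotent and $M,M'\preceq E$. If $\lambda(M)\leq\lambda(M')$, then $EME\preceq EM'E$.
\end{lemma}
\begin{proof}
For a strip $A$ and a tuple $\bar a$, let $A^{\bar a}$ be obtained by forgetting the right labels outside $\bar a$ and renumbering right terminal $a_i$ as $i$. Define ${}^{\bar a}A$ in the same way on the left. Products of such graphs are formed as for strips.

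If $\bar a\to\bar b$, then contracting the traversals in one factor gives $E^{\bar a}\preceq(EE)^{\bar b}\equiv E^{\bar b}$ and ${}^{\bar b}E\preceq{}^{\bar a}(EE)\equiv{}^{\bar a}E$. By Lemma~\ref{lem:routing}(ii),
\begin{equation}\label{eq:move}
\bar a\to\bar b\quad\text{implies}\quad E^{\bar a}\equiv E^{\bar b}\ \text{ and }\ {}^{\bar a}E\equiv{}^{\bar b}E.
\end{equation}
The strip $J(\bar a):=(E^{\bar a})({}^{\bar a}E)$ does not change when $\bar a$ is reordered. By~\eqref{eq:move} and Lemma~\ref{lem:routing}(i), its folio depends only on the profile of $\bar a$.

Take a largest family of disjoint traversals of $M$, linking $\bar a$ to $\bar b$. Both tuples have profile $\lambda(M)$, and $\bar a\to\bar b$ because $M\preceq E$. We claim that $EME\equiv J(\bar b)$. Contracting the traversals and discarding the rest of $M$ gives
\[
J(\bar b)\equiv(E^{\bar a})({}^{\bar b}E)\preceq EME .
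\]
For the converse, apply Menger's theorem to $M$ minus its apices. It writes $M$ as a union of subgraphs $M_1$ and $M_2$, containing the left and the right terminals respectively, that share exactly the apices and one vertex $c_i$ of the $i$th traversal for each $i$. Regard the $c_i$ as the right terminals of $M_1$ and the left terminals of $M_2$. Contracting the parts of the traversals that lie in $M_2$ shows
\[
EM_1\preceq(EM)^{\bar b}\preceq(EE)^{\bar b}\equiv E^{\bar b}.
\]
Symmetrically $M_2E\preceq{}^{\bar a}E\equiv{}^{\bar b}E$. Hence $EME=(EM_1)(M_2E)\preceq J(\bar b)$, as claimed.

So the folio of $EME$ depends only on $\lambda(M)$. Let $M''$ consist of the terminals of $M'$ and disjoint traversals of $M'$ with profile $\lambda(M)$. Then $EME\equiv EM''E\preceq EM'E$.
\end{proof}

\subsection{Finding Tubes}

\begin{define}{\rm[\textbf{Tube}]}
A \emph{tube} with $m$ windows in $G$ is a nested sequence of separations with separators $Q\cup I_0,\dots,Q\cup I_m$ such that
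\begin{itemize}
\setlength{\itemsep}{-2pt}
\item $Q,I_0,\dots,I_m$ are pairwise disjoint, and the $I_i$ are ordered sets of the same size;
\item all sections $G[i,j]$, viewed as strips with apices $Q$, left terminals $I_i$ and right terminals $I_j$, are equivalent to one idempotent strip.
\end{itemize}
Its \emph{order} is the common order of the separations.
\end{define}

Note that a vertex outside $Q$ lies in at most two windows.

\begin{lemma}\label{lem:find}
For all $w$ and $m\geq2$ there is a number $g(w,m)$ with the following property. Given a tree decomposition of $G$ of width at most $w$ and $g(w,m)$ pairwise disjoint subtrees of its tree, there are $m$ distinct subtrees $T_1,\dots,T_m$ among them and a tube of order at most $w+1$ with $m$ windows such that window $i$ contains all bags of $T_i$.
\end{lemma}
\begin{proof}
For a node $u$, let $\mu(u)$ count the given subtrees whose top node is $u$ or a descendant of $u$. Walk from the root to a leaf, always moving to a child with the largest $\mu$. In each step $\mu+1$ at most halves, so $\mu$ drops at least $\log_2(g(w,m)+1)-1$ times. At each drop choose a subtree that is no longer counted. It either lies in the side branch at that node or has its top at that node. Subtrees of the first kind hang off distinct nodes of the walk, and subtrees of the second kind meet the walk in disjoint subpaths. Keep the more frequent kind, and cut the walk at an edge between any two consecutive ones. These edges give a nested sequence of separations of order at most $w+1$ in which each window contains the bags of its own subtree. The sequence is as long as we wish if $g(w,m)$ is large.

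We show by induction on $p$ that any sufficiently long sequence of this kind, with orders at most $p$, yields the tube. Color a pair $i<j$ according to whether $G[i,j]$ has $p$ disjoint paths between the two separators, and pass to a long monochromatic subsequence by Ramsey's theorem.

Suppose that the paths never exist, so $p>0$. By Menger's theorem there is a separation of $G$ of order less than $p$ nested between any two consecutive members of the subsequence. Choose one in every second window. Each window of the new sequence contains a window of the old one, and induction applies.

Suppose that the paths always exist. Then all separators have size $p$, and concatenation gives $p$ disjoint paths, each meeting every separator exactly once. Color $i<j$ by the set of paths that meet separators $i$ and $j$ in the same vertex. On a monochromatic subsequence, each path meets all separators in one vertex, which we put in $Q$, or in pairwise distinct vertices, which we put in the sets $I_i$. The paths order the $I_i$. Finally color $i<j$ by the folio of $G[i,j]$ and keep $m+1$ separations that are monochromatic. The common folio is that of an idempotent, since $G[0,2]$ is the product of $G[0,1]$ and $G[1,2]$.
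\end{proof}

In a tube with $4k+3$ windows we call window $2k+2$ \emph{central}.

\begin{lemma}\label{lem:cover}
For all $w,k$ there is a number $q$ such that every graph $G$ of treewidth at most $w$ has a set $Z$ of at most $q$ vertices and at most $q$ tubes with the following properties. Each tube has order at most $w+1$ and $4k+3$ windows, all apices lie in $Z$, and every vertex outside $Z$ lies in a central window. For fixed $w,k$ these objects can be found in linear time.
\end{lemma}
\begin{proof}
Take a decomposition of width at most $w$. Call a subtree \emph{bad} if no such tube has all bags of the subtree in its central window. By Lemma~\ref{lem:find}, there are no $g:=g(w,4k+3)$ disjoint bad subtrees. For subtrees of a tree the packing number equals the hitting number, so fewer than $g$ nodes meet all bad subtrees. Removing these nodes leaves at most $2g+1$ components, none of them bad. Choose a tube for each component, and let $Z$ consist of the bags of the removed nodes and the apices of the tubes. The conclusion is an MSO condition on a bounded number of vertices and vertex sets, so Proposition~\ref{prop:mso} finds them.
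\end{proof}

\subsection{The Replacement Rule}\label{sec:replace}

Consider a tube in $G$ with apex set $Q$, and two windows $a$ and $b$ with $b\geq a+2$. We call these windows \emph{buffers}, the section $G[a,b-1]$ between them the \emph{core}, and the vertex set of $G[a-1,b]$ minus $Q$ the \emph{span}. Let $D$ be a vertex set disjoint from the span. By Lemma~\ref{lem:folio}, the buffers and the core of $G\setminus D$ are still equivalent to a common idempotent $E$, with the same bundles. For a strip $N\preceq E$, let $G_D(N)$ be the graph obtained from $G\setminus D$ by replacing its core with $N$. Lemmas~\ref{lem:folio} and~\ref{lem:core} give the following.

\begin{lemma}\label{lem:replace}
If $N,N'\preceq E$ and $\lambda(N)\leq\lambda(N')$, then $G_D(N)\preceq G_D(N')$. This also holds when $G$ is a boundaried graph with no terminal in the span.
\end{lemma}

Buffers are always available. In a run of $4k+3$ consecutive windows, at most $2k$ windows meet a given set of at most $k$ vertices outside $Q$. So on each side of the middle window there is a window avoiding the set.

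\section{Describing all small $\F$-hitting sets}\label{sec:templates}

It is convenient to work with a property that looks stronger than coupling. Call $\F$ \emph{wild} if all chains are $\F$-free and an $n$-coupler can be constructed in time polynomial in $n$. In Section~\ref{sec:dichotomy} we will see that the two properties coincide.

\subsection{Two Sources of Couplers}

\begin{lemma}\label{lem:cactus}
If every cactus is $\F$-free, then $\F$ is wild. In particular, this holds when $\F$ contains no planar graph.
\end{lemma}
\begin{proof}
Chains are cacti. Let $c\geq1$ be the least number such that some graph $H$ that is not $\F$-free becomes a cactus after the deletion of $c$ edges. Let $uv$ be one of these edges. Remove it, and take vertices $z_0=u,z_1,\dots,z_n=v$, where $z_1,\dots,z_{n-1}$ are new. Join $z_{i-1}$ to $z_i$ by two new paths, one with a single internal vertex $y_i$ and one with a set $X_i$ of $n$ internal vertices.

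Delete a set of marked vertices. If for no $i$ it meets both new paths, then a subdivision of $H$ remains. Otherwise the remaining graph becomes a cactus after the deletion of the other $c-1$ edges, so it is $\F$-free by the choice of $c$.
\end{proof}

Now take $G$, a tube, buffers, $D$ and $E$ as in Section~\ref{sec:replace}, where $\tw(G)\leq w$ and the tube has order at most $w+1$. Let $M$ be obtained from the core of $G\setminus D$ by deleting some non-terminals. For a bundle $\beta$ and an integer $s$, let $\A(M,\beta,s)$ be the family of inclusion-minimal sets $X$ of at most $k$ non-terminals with $\lambda_\beta(M\setminus X)\leq s$. These sets lie in the $\beta$-components of $M$. We call $(\beta,s)$ a \emph{threshold} for $M$ if every strip $N\preceq E$ with $\lambda_\gamma(N)=\lambda_\gamma(M)$ for all $\gamma\neq\beta$ satisfies
\[
G_D(N)\text{ is $\F$-free}\iff\lambda_\beta(N)\leq s .
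\]

\begin{lemma}\label{lem:degree}
For all $w,k$ there is a number $d\geq1$ such that if $(\beta,s)$ is a threshold for $M$ and some vertex lies in more than $d$ members of $\A(M,\beta,s)$, then $\F$ is wild.
\end{lemma}
\begin{proof}
Put $m=(4k+3)(5w+8)$ and $d=\big((w+1)g(w,m)+1\big)^k$, and let $y$ lie in more than $d$ members. Call a vertex other than $y$ a \emph{partner} if it lies in one of these members. There are more than $(w+1)g(w,m)$ partners.

\paragraph{\sl An inner tube.}
In a decomposition of $M$ of width at most $w$, choose $g(w,m)$ distinct nodes whose bags contain distinct partners. Lemma~\ref{lem:find} gives a tube in $M$, with apex set $Q'$, whose $m$ windows contain distinct designated partners. Divide the windows into $5w+8$ runs of $4k+3$ consecutive windows. The strip $M$ has at most $2w+2$ terminals. So at most $2(2w+3)$ runs contain, outside $Q'$, the vertex $y$ or a terminal of $M$. In at most $w+1$ runs the partner of the middle window lies in $Q'$. Choose a run with neither defect.

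Let $x$ be the partner of its middle window, and let $X\in\A(M,\beta,s)$ contain $x$ and $y$. Choose buffers in the run, one on each side of the middle window, that avoid $X\setminus Q'$. Let $M'$ be the core between them, and put $X_1=(X\cap V(M'))\setminus Q'$ and $X_2=X\setminus X_1$. Then $x\in X_1$ and $y\in X_2$. The span contains no vertex of $X_2$ and no terminal of $M$.

Write $\lambda'$ for the path numbers of the inner tube. By the minimality of $X$, the strips $M\setminus X$ and $M\setminus(X\setminus\{x\})$ differ in $\lambda_\beta$, so they are not equivalent. By Lemma~\ref{lem:replace}, the vector $\lambda'(M'\setminus(X_1\setminus\{x\}))$ differs from $\lambda'(M'\setminus X_1)$. It is therefore larger by one in a single inner bundle $\beta'$.

\paragraph{\sl Stretching the inner tube.}
Let $N_n$ be the strip that consists of the terminals of $M'$ and, for each entry $a$ of a tuple with profile $\lambda'(M'\setminus(X_1\setminus\{x\}))$, a separate path with $n$ internal vertices from left terminal $a$ to right terminal $a$. It is a rooted minor of the product of $n+1$ copies of $M'$. As $M'$ is idempotent, $N_n\preceq M'$. Let $P$ be one of its paths in the bundle $\beta'$.

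Obtain $W_n$ from $M$ by replacing $M'$ with $N_n$ and deleting $X_2\setminus\{y\}$. Let $Y$ be any nonempty set of internal vertices of $P$. Then $\lambda'(N_n\setminus Y)=\lambda'(M'\setminus X_1)$. We apply Lemma~\ref{lem:replace} to the inner tube, with deleted set $X_2\setminus\{y\}$ or $X_2$, and obtain
\begin{align*}
W_n&\equiv M\setminus(X\setminus\{x,y\}), &
W_n\setminus Y&\equiv M\setminus(X\setminus\{y\}),\\
W_n\setminus\{y\}&\equiv M\setminus(X\setminus\{x\}), &
W_n\setminus(Y\cup\{y\})&\equiv M\setminus X .
\end{align*}
All four strips are $\preceq E$, and they agree with $M$ in $\lambda_\gamma$ for $\gamma\neq\beta$. By the minimality of $X$, the last one has $\lambda_\beta\leq s$ and the other three have $\lambda_\beta>s$.

\paragraph{\sl Stretching the outer tube.}
Let $C_n=G_D(W_nEW_nE\cdots EW_n)$, with $n$ copies of $W_n$. The product is $\preceq E$ because $E$ is idempotent. In the $i$th copy, mark $y$ as $y_i$ and the internal vertices of $P$ as $X_i$. Delete a set of marked vertices. By Lemma~\ref{lem:routing}(iii), the resulting product agrees with $M$ in $\lambda_\gamma$ for $\gamma\neq\beta$, and it has $\lambda_\beta\leq s$ exactly when some copy has lost both $y_i$ and a vertex of $X_i$. Since $(\beta,s)$ is a threshold, $C_n$ is an $n$-coupler. All graphs used in the construction are fixed, apart from the lengths of the paths in $N_n$ and the number of copies. So $C_n$ can be built in polynomial time.

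\paragraph{\sl Chains.}
Deleting a suitable pair from the last copy in $C_{n+1}$ leaves an $\F$-free graph. In it, contract the $\beta$-component of the left buffer and of each copy of $E$, obtaining vertices $u_0,\dots,u_n$. Consider the $i$th copy of $W_{n+1}$, for $i\leq n$. Any $s+1$ disjoint traversals in $\beta$ that avoid $y_i$ must use $P$, and there are also traversals in $\beta$ that avoid the interior of $P$. Thus this copy has a $u_{i-1}$--$u_i$ path $\Pi$ containing $P$, and another one avoiding the interior of $P$. The second contains a path that joins the part of $\Pi$ before $P$ to the part after $P$ and is otherwise disjoint from $\Pi$. We get a cycle through $P$ that is attached to $u_{i-1}$ and $u_i$ at different vertices. These $n$ cycles and their attachments contract to the $n$-chain, which is therefore $\F$-free.
\end{proof}

\subsection{Computing the Templates -- Proof of Theorem~\ref{thm:templates}}

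\begin{lemma}\label{lem:templates}
From a family $\F$ containing a planar graph and from $k$ one can compute numbers $t(k)$ and $d(k)$ such that, if $\F$ is not wild, the conclusion of Theorem~\ref{thm:templates} holds with these numbers.
\end{lemma}
\begin{proof}
Let $w=c_\F+k$ and let $d=d(k)$ be given by Lemma~\ref{lem:degree}. If $\tw(G)>w$, we output no template, which is correct by Proposition~\ref{prop:tw}. Otherwise we compute the set $Z$ and the tubes of Lemma~\ref{lem:cover}.

For disjoint sets $K,U\subseteq V(G)$, a \emph{$(K,U)$-solution} is a set $X\subseteq U$ such that $K\cup X$ is an $\F$-hitting set. We give a recursive procedure with input $(j,K,U)$, where $|K|\leq k$, the set $U$ avoids $Z$, and $U$ is covered by the central windows of the first $j$ tubes. It returns templates of degree at most $d$ such that
\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item[(a$'$)] every generated set is a $(K,U)$-solution;
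\item[(b$'$)] every minimal $(K,U)$-solution $X$ with $|K|+|X|\leq k$ is generated as a disjoint union.
\end{enumerate}

\paragraph{\sl The procedure.}
If $j=0$, then $U=\emptyset$. We return the empty template if $G\setminus K$ is $\F$-free, and nothing otherwise.

Let $j\geq1$ and let $Q$ be the apex set of tube $j$. We try all buffers $a<2k+2<b$ that avoid $K\setminus Q$. Let $M=G[a,b-1]\setminus K$, and let $U'$ and $K'$ be the parts of $U$ and $K$ outside the span. We then try every vector $s$ that equals $\lambda(M\setminus Y)$ for some set $Y$ of at most $k-|K|$ non-terminals of $M$, and we fix a smallest such $Y$. For each bundle $\beta$ with $s_\beta<\lambda_\beta(M)$, let $\A_\beta$ consist of the members of $\A(M,\beta,s_\beta)$ that are contained in $U$. If some vertex lies in more than $d$ members of one $\A_\beta$, we abandon this choice. Otherwise we call the procedure on $(j-1,K\cup Y,U')$, append the families $\A_\beta$ to each template it returns, and output the results.

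\paragraph{\sl Proof of (a$'$).}
A generated set has the form $X_1\cup X_2$, where $X_1\subseteq U$ is a set of non-terminals of $M$ with $\lambda(M\setminus X_1)\leq s$, and $X_2$ is a $(K\cup Y,U')$-solution. With $D=K'\cup X_2$, Lemma~\ref{lem:replace} gives
\[
G\setminus(K\cup X_1\cup X_2)=G_D(M\setminus X_1)\preceq G_D(M\setminus Y)=G\setminus(K\cup Y\cup X_2),
\]
and the last graph is $\F$-free.

\paragraph{\sl Proof of (b$'$).}
Choose buffers that avoid $(K\cup X)\setminus Q$. Put $X_1=X\cap V(M)$, $X_2=X\setminus X_1$ and $s=\lambda(M\setminus X_1)$. The procedure tries this choice, and $|Y|\leq|X_1|$. By Lemma~\ref{lem:replace}, a subset of $U'$ completes $K\cup X_1$ to an $\F$-hitting set exactly when it completes $K\cup Y$. So $X_2$ is a minimal $(K\cup Y,U')$-solution, and by induction it is generated by the recursive call, provided that the call is made.

Let $x\in X_1$. By the minimality of $X$ and Lemma~\ref{lem:replace}, restoring $x$ changes $s$. It therefore raises exactly one coordinate $\beta$ by one, and $x$ lies in a $\beta$-component of $M$. Let $X_\beta$ be the part of $X_1$ in the $\beta$-components. These parts partition $X_1$. Each of them is minimal with $\lambda_\beta(M\setminus X_\beta)\leq s_\beta$. Hence $X_\beta$ is nonempty exactly when $s_\beta<\lambda_\beta(M)$, and then $X_\beta\in\A_\beta$.

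It remains to see that the choice is not abandoned. Let $x\in X_\beta$, $D=K'\cup X_2$ and $M_\beta=M\setminus(X_1\setminus X_\beta)$. The graph $G_D(M\setminus X_1)$ is $\F$-free and $G_D(M\setminus(X_1\setminus\{x\}))$ is not. The path numbers of these two strips are $s$, and $s$ raised by one in coordinate $\beta$. By Lemma~\ref{lem:replace}, $(\beta,s_\beta)$ is a threshold for $M_\beta$. Also $\A(M_\beta,\beta,s_\beta)=\A(M,\beta,s_\beta)$, because the two strips have the same $\beta$-components. As $\F$ is not wild, Lemma~\ref{lem:degree} shows that no vertex lies in more than $d$ members of $\A_\beta$.

\paragraph{\sl The output and the running time.}
For every $K\subseteq Z$ with $|K|\leq k$ we run the procedure with all the tubes and $U=V(G)\setminus Z$. If $K\neq\emptyset$, we append the family $\{K\}$ to each resulting template. A minimal $\F$-hitting set $S$ consists of $K=S\cap Z$ and a minimal $(K,U)$-solution, so (a) and (b) follow. Templates with more than $k$ families are not needed for (b), and we discard them.

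The recursion has depth at most $q$, and each call tries at most $(2k+1)^2(w+2)^{w+1}$ choices. This gives the bound $t(k)$. Finding $Y$ and testing the degree condition are MSO tasks. A family that passes the test has at most $d|V(G)|$ members. By Proposition~\ref{prop:mso}, every step takes linear time for fixed $k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:templates}]
A family that is not coupling is not wild. By Lemma~\ref{lem:cactus} it contains a planar graph, and Lemma~\ref{lem:templates} applies.
\end{proof}

\section{The dichotomy for \sfd{}}\label{sec:dichotomy}

\subsection{Combining the Layers}

\begin{lemma}\label{lem:algorithm}
If $\F$ is not coupling, then \sfd{} can be solved in time $f(k+\alpha)\cdot N$ for a computable $f$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:templates} to each layer, and try all of the at most $t(k)^\alpha$ ways to choose one template per layer. Let $\A_1,\dots,\A_p$, with $p\leq\alpha k$, be all the families in the chosen templates. By (a) and (b), the instance is positive exactly when, for some choice, a set of at most $k$ vertices contains a member of every $\A_i$.

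Let $\Gamma$ be the graph in which two vertices are adjacent if they lie in a common member of some $\A_i$. Its maximum degree is at most $\Delta=pk\,d(k)$. So it has at most $(\Delta+1)^{2k}N$ connected sets of size at most $k$, and these can be listed in linear time for fixed $k+\alpha$. For nonempty $I\subseteq[p]$, let $c(I)$ be the least size of such a set that contains a member of $\A_i$ for all $i\in I$, or $\infty$ if there is none. We accept if $[p]$ has a partition $I_1,\dots,I_\ell$ with $\sum_j c(I_j)\leq k$.

If we accept, the union of the corresponding connected sets is a solution. Conversely, suppose that $|S|\leq k$ and that $S$ contains a member of every $\A_i$. Each such member lies in one component of $\Gamma[S]$. Grouping the indices by these components gives the required partition.
\end{proof}

\subsection{Hardness from Couplers}

\begin{lemma}\label{lem:hard}
If $\F$ is wild, then \sfd{} is {\rm W[1]}-hard. If moreover all graphs in $\F$ are connected, it is {\rm W[1]}-hard for $\alpha=3$.
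\end{lemma}
\begin{proof}
We reduce from \textsc{Multicolored Clique}, which is W[1]-hard~\cite{FHRV}. Given a graph with vertex classes $V_1,\dots,V_\ell$, $\ell\geq3$, it asks for a clique with one vertex in each class. Let $E_{ij}$ be the set of edges between $V_i$ and $V_j$. We may assume that these sets are nonempty.

We first create \emph{domains}, which are pairwise disjoint sets, and \emph{constraints}, which are maps from one domain to another. Take $2(\ell-1)$ copies of each $V_i$ and four copies of each $E_{ij}$. Arrange the copies of each set in a cycle, join consecutive copies by the identity map, and color these constraints $1$ and $2$ alternately. Map two copies of $E_{ij}$ to copies of $V_i$, and the other two to copies of $V_j$, by sending each edge to its endpoint. Do this so that every copy of every $V_i$ is used once, and give these constraints color $3$. There are $k:=4\ell(\ell-1)$ domains, and each is in exactly one constraint of each color. So there are $3k/2$ constraints. The clique exists exactly when one can choose an element from each domain consistently with all the maps.

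For each constraint $\varphi\colon B\to B'$ take an $n$-coupler with $n=\max(|B|,|B'|)$. Identify the $i$th element $b$ of $B'$ with $y_i$, and the elements of $\varphi^{-1}(b)$ with distinct vertices of $X_i$. All other vertices of the coupler are \emph{private} to it. Make each coupler a layer, and let the budget be $k$.

A consistent choice hits every coupler. Conversely, let $S$ be a solution with $a$ private vertices and $b$ domain vertices, so $a+b\leq k$. At least $3k/2-a$ couplers have no private vertex in $S$, and $S$ meets both domains of each of them. A domain vertex lies in three couplers, so
\[
3b\geq2(3k/2-a)\geq3(a+b)-2a .
\]
Hence $a=0$. Now $S$ meets all $k$ domains, so it has exactly one element in each. By the definition of a coupler, these elements are consistent with every constraint.

Couplers of the same color are vertex-disjoint. If all graphs in $\F$ are connected, a disjoint union is $\F$-free exactly when its parts are. We may then use one layer for each color.
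\end{proof}

\subsection{The Classification -- Proofs of Theorems~\ref{thm:main} and~\ref{thm:criteria}}

\begin{lemma}\label{lem:equiv}
The family $\F$ is coupling if and only if it is wild, and this property is decidable.
\end{lemma}
\begin{proof}
Wild families are coupling, and a family without a planar graph is wild by Lemma~\ref{lem:cactus}. Let $\F$ contain a planar graph. Take $t=t(2)$ and $d=d(2)$ from Lemma~\ref{lem:templates}, and put $n=t(d+2)+1$. We claim that if an $n$-coupler exists, then $\F$ is wild.

Suppose that $\F$ is not wild, and apply Lemma~\ref{lem:templates} to the coupler with $k=2$. The $n^2$ pairs $\{x,y_i\}$ with $x\in X_i$ are minimal $\F$-hitting sets, so each is generated as a disjoint union. A template with one family generates at most $dn$ of them, by its degree. In a template with two families, one family supplies $\{x\}$ and the other supplies $\{y_i\}$. For each of the two ways to assign these roles, only one index $i$ can occur. Otherwise the template would generate a pair $\{x,y_j\}$ with $x\in X_i$ and $j\neq i$, contrary to (a). So such a template generates at most $2n$ of the pairs. Hence $n^2\leq t(d+2)n$, a contradiction.

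Thus $\F$ is coupling, and equivalently wild, exactly when it has an $n$-coupler for this one computable $n$. Being an $n$-coupler for some choice of marked vertices is an MSO property, and every coupler has treewidth at most $c_\F+2$. So Proposition~\ref{prop:mso} decides whether one exists.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
The algorithm is given by Lemma~\ref{lem:algorithm}. Hardness and decidability follow from Lemmas~\ref{lem:hard} and~\ref{lem:equiv}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:criteria}]
If some chain has a minor from $\F$, then $\F$ is not wild, and by Lemma~\ref{lem:equiv} it is not coupling. The second statement follows from Lemma~\ref{lem:cactus}.
\end{proof}

Every cycle is a minor of a chain, and every $2$-connected minor of a cactus is a cycle. This gives a particularly simple classification.

\begin{corollary}
Let all graphs in $\F$ be $2$-connected. If $\F$ contains a cycle, then \sfd{} is FPT. Otherwise it is {\rm W[1]}-hard for $\alpha=3$.
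\end{corollary}

Every proper minor-closed class is defined by finitely many forbidden minors~\cite{RS20}, so we may also state the results in terms of the target class.

\begin{corollary}
For every fixed $\eta$, simultaneous deletion is FPT for graphs of treedepth at most $\eta$, graphs with no cycle longer than $\eta$, graphs whose components have feedback vertex sets of size at most $\eta$, and graphs of pathwidth at most one. It is {\rm W[1]}-hard with three layers for cacti, outerplanar graphs, planar graphs, and graphs of treewidth or pathwidth at most $\eta$ when $\eta\geq2$.
\end{corollary}
\begin{proof}
Each class in the first list excludes a chain. The classes in the second list are closed under disjoint union, so their minimal forbidden minors are connected. Apart from the pathwidth classes, they contain all cacti.

For pathwidth at most $\eta$, use the construction of Lemma~\ref{lem:cactus} with $H=K_{\eta+2}$. If a new $u$--$v$ path survives, the pathwidth exceeds $\eta$. Otherwise consider the path decomposition of $H$ minus the edge $uv$ with the two bags $V(H)\setminus\{v\}$ and $V(H)\setminus\{u\}$. The new part attached at $u$ has a path decomposition of width at most two with $u$ in its last bag, and the part attached at $v$ has one with $v$ in its first bag. Concatenating the three gives width at most $\eta$, and all other components have pathwidth at most two. So the graph is an $n$-coupler.
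\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined, for every finite set of forbidden minors, whether hitting them in several graphs at once is FPT or W[1]-hard in $k+\alpha$. The tractable families are those whose small minimal solutions can be described by a bounded number of templates of bounded degree. Our bounds come from Ramsey's theorem and MSO, and they are very large. Can every tractable case be solved in time $2^{O(\alpha k)}N^{O(1)}$, as for forests? Which of these cases have polynomial kernels for fixed $\alpha$? Finally, our reduction uses at least three layers, and it would be interesting to classify the problem for exactly two.

\end{document}
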